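\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cD}{\mathcal D}

\title{The exact range of Tijdeman's conjecture,\\
Haj\'os' quasiperiodicity conjecture, and universal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lagarias and Szab\'o disproved Tijdeman's conjecture modulo $900$, gave a
sufficient condition for a universal spectrum, and recorded Haj\'os'
quasiperiodicity conjecture for cyclic groups as open. We determine all the
moduli, and all the tile cardinalities, for which Tijdeman's conjecture
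holds. We prove Haj\'os' conjecture for every finite abelian group with a
nontrivial cyclic Sylow subgroup. We also give a necessary and sufficient
condition for a universal spectrum in which all cyclic Sylow subgroups are
eliminated. The proofs rest on a uniform splitting theorem, which builds on
Prajapati's recent proof of the Coven--Meyerowitz conjecture.
\end{abstract}

\section{Introduction}

Write $\Z_m=\Z/m\Z$, let $v_p$ be the $p$-adic valuation, and let
$\omega(m)$ be the number of distinct primes dividing $m$. A
\emph{factorization} $A\oplus B=G$ of a finite abelian group is a pair of
subsets such that each $g\in G$ is uniquely $a+b$ with $a\in A$, $b\in B$.
Then $A$ is a \emph{tile} and $B$ is a \emph{complement} of $A$. The
factorization has \emph{full rank} if $0\in A\cap B$ and each of $A$, $B$
generates $G$.

\subsection*{Tijdeman's conjecture}

Tijdeman \cite{Ti} conjectured that if $A\oplus T=\Z$ with $A$ finite,
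$0\in A\cap T$ and $\gcd A=1$, then $T\subseteq p\Z$ for a prime $p$
dividing $|A|$. \emph{Tijdeman's conjecture modulo $m$}, posed earlier by
Sands \cite{Sa}, says that $\Z_m$ has no full-rank factorization ($m>1$).

Sands proved it for $m=p^aq^b$. Tijdeman proved it for the cyclic groups
that are good in the sense of Haj\'os, which adds the divisors of $p^2qr$
and $pqrs$. He also treated tiles of prime-power cardinality. Szab\'o
\cite{Sz} constructed counterexamples, the smallest with $m=5400$, and
Lagarias and Szab\'o \cite[Theorem 2.1]{LS} found one with $m=900$. Dai
\cite{Dai} recently described all counterexamples with $m=(pqr)^2$ and
$|A|=|B|=pqr$. We settle every case.

\begin{theorem}\label{thm:rank}
Let $k,l$ be positive integers with $kl>1$. The group $\Z_{kl}$ has a
full-rank factorization with $|A|=k$ and $|B|=l$ if and only if
$\omega(k)\ge3$ and $\omega(l)\ge3$.
\end{theorem}

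\begin{corollary}\label{cor:tij}
\begin{enumerate}
\item[(a)] Tijdeman's conjecture modulo $m$ holds if and only if
\[
 \sum_{p}\min\{v_p(m),2\}\le5 ,
\]
that is, if and only if $m$ divides a number of the form $p^aq^br$,
$p^aqrs$ or $pqrst$ with $p,q,r,s,t$ distinct primes. In particular, the
least modulus for which it fails is $900$, and the least square-free one
is $30030$.
\item[(b)] Let $k\ge2$. Tijdeman's conjecture holds for all tilings of $\Z$
by sets of $k$ elements, with no restriction on the period, if and only if
$\omega(k)\le2$.
\end{enumerate}
\end{corollary}

The new part of Theorem~\ref{thm:rank} is ``only if''. The ``if'' part is a
form of Szab\'o's construction.

\subsection*{Haj\'os' conjecture}

A factorization is \emph{quasiperiodic} if there are a subgroup
$H\ne\{0\}$ and a partition of one factor, say
$B=\bigsqcup_{h\in H}B_h$, such that $A+B_h=A+B_0+h$ for all $h\in H$.
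Haj\'os \cite{Ha} conjectured in 1950 that all factorizations are
quasiperiodic. Sands \cite{Sa74} found a counterexample in a noncyclic
group; see also \cite{St}. The cyclic case is stated as open in
\cite[\S2]{LS}, and we know of no later solution.

\begin{theorem}\label{thm:hajos}
If $G$ has a nontrivial cyclic Sylow $p$-subgroup, then every factorization
of $G$ is quasiperiodic with respect to the subgroup of order $p$. In
particular, Haj\'os' conjecture holds for all nontrivial finite cyclic
groups.
\end{theorem}

We also show that the operation used in Szab\'o's construction produces all
factorizations of cyclic groups from the standard ones
(Theorem~\ref{thm:shift}).

\subsection*{Universal spectra}

We write the dual group $\widehat G$ additively, and put
$\chi(E)=\sum_{g\in E}\chi(g)$ for a multiset $E$. A \emph{spectrum} of a
set $E$ is a set $\Gamma\subseteq\widehat G$ with $|\Gamma|=|E|$ and
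$(\gamma-\gamma')(E)=0$ for all distinct $\gamma,\gamma'\in\Gamma$. A
\emph{universal spectrum} of a tile $A$ is a common spectrum of all its
complements. For $G=\prod_i\Z_{N_i}$, this means that
$\Gamma+\prod_iN_i\Z$ is a universal spectrum, in the sense of Lagarias and
Wang, for the periodic tiling set
$\Z^d+\{(a_i/N_i)_i:a\in A\}\subseteq\mathbb R^d$; see
\cite[Theorem 1.1]{LW} and \cite[Proposition 3.1]{LS}.

The criterion of \cite[Theorem 3.1]{LS} says that $\Gamma$ is a universal
spectrum of $A$ if
\begin{equation}\label{eq:LS}
 |\Gamma|=|G|/|A|\quad\text{and}\quad
 \chi(A)\ne0\ \text{ for all }\chi\in\Gamma-\Gamma .
\end{equation}
Farkas, Matolcsi and M\'ora \cite{FMM} showed that this is not necessary in
general. Prajapati \cite{Pr} recently proved that all tiles of $\Z$ satisfy
condition (T2) of Coven and Meyerowitz \cite{CM}. With \L aba's
construction \cite{La}, this gives universal spectra in all cyclic groups.
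On the other hand, Zhang \cite{Zh26} found a tile with no spectrum in a
product of two cyclic groups.

Theorem~\ref{thm:crit} below is a necessary and sufficient condition that
contains both the criterion \eqref{eq:LS} and the cyclic case. It has the
following consequences.

\begin{theorem}\label{thm:usc}
\begin{enumerate}
\item[(a)] Let $K$ be a finite abelian group and $C$ a cyclic group of
coprime order. Every tile of $C\times K$ has a universal spectrum if and
only if every tile of $K$ has one.
\item[(b)] If $\gcd(N_1,N_2)$ is prime, then every tile of
$\Z_{N_1}\times\Z_{N_2}$ has a universal spectrum. Consequently every tile
of this group has a spectrum.
\end{enumerate}
\end{theorem}

Earlier cases of the last assertion include $\Z_p\times\Z_{pq}$ \cite{KS}
and $\Z_p\times\Z_{p^n}$ \cite{Zh23}. We do not address whether spectral
sets in cyclic groups tile.

\subsection*{Sources of the methods}

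The main tool is Theorem~\ref{thm:split}. The first step of its proof is
Sands' divisor argument \cite{Sa}, in the ``splitting'' form of \L aba and
Londner \cite{LL}. For cyclic groups, the lowest level $s=0$ of the theorem
is due to Prajapati \cite{Pr}, and the third step of our proof is his
stripe collapse argument. We run that argument at every level and with an
arbitrary coprime cofactor. Lemma~\ref{lem:cycle} was suggested by the
``siblings-on-cycles'' condition of Tselentis and Baumeler \cite{TB} for
causal structures. The pigeonhole step in Theorem~\ref{thm:crit}(b) follows
the treatment of product domains by Greenfeld and Lev \cite{GL}. All these
arguments are given in full. The only tiling result that our proofs quote
is the classical periodicity of tilings of $\Z$ by a finite set
\cite[Lemma 1.2]{CM}.

\section{Uniform splitting}

By Fourier inversion, $A\oplus B=G$ if and only if $|A||B|=|G|$ and
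$\chi(A)\chi(B)=0$ for all $\chi\ne0$. If $u$ is an integer coprime to
$|G|$, then $(u\chi)(E)=\chi(uE)$ is a Galois conjugate of $\chi(E)$. Hence
\begin{equation}\label{eq:dil}
 A\oplus B=G\ \Longrightarrow\ uA\oplus B=G\qquad(\gcd(u,|G|)=1).
\end{equation}

Let $p$ be prime, $n\ge1$, and $G=\Z_{p^n}\times R$. Write $g=(g_P,g_R)$.
For $x\in\Z_{p^n}$ let $x^{(0)},\dots,x^{(n-1)}\in\{0,\dots,p-1\}$ be its
digits, so that $x=\sum_s x^{(s)}p^s$. Let $g^{(s)}$ denote the $s$-th
digit of $g_P$. For $0\le s<n$ put
\[
 \psi_s(g)=\exp(2\pi i\,g_P/p^{s+1}).
\]
The cyclotomic polynomial $\Phi_{p^{s+1}}(X)=\sum_{j<p}X^{jp^s}$ is monic
and irreducible, and has value $p$ at $1$. This gives two standard facts
about a multiset $E$.
\begin{itemize}
\item[(F1)] $\psi_s(E)=0$ if and only if, for each residue $w$ modulo
$p^s$, the number of $g\in E$ with $g_P\equiv w\pmod{p^s}$ and $g^{(s)}=j$
does not depend on $j$.
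\item[(F2)] If $\psi_s(E)=0$ for $h$ values of $s$, then $p^h$ divides
$|E|$.
\end{itemize}

For the rest of this section assume $p\nmid|R|$ and $A\oplus B=G$. Put
\[
 S_p(A)=\{s:\psi_s(A)=0\}.
\]
Every $s$ lies in $S_p(A)$ or $S_p(B)$, and $v_p(|A|)+v_p(|B|)=n$. So (F2)
gives
\begin{equation}\label{eq:levels}
 S_p(A)\sqcup S_p(B)=\{0,\dots,n-1\},\qquad |S_p(A)|=v_p(|A|).
\end{equation}
Write $g=a(g)+b(g)$ with $a(g)\in A$, $b(g)\in B$, and let
$P_s=p^s\Z_{p^n}\times\{0\}$ for $0\le s\le n$.

\begin{theorem}[Uniform splitting]\label{thm:split}
Let $0\le s<n$ and let $D$ be a coset of $P_s$. Then $a(g)_P$ and $b(g)_P$
are constant modulo $p^s$ on $D$. If $s\in S_p(A)$, then $b(g)^{(s)}$ is
constant on $D$, and the level sets of $a(g)^{(s)}$ on $D$ are the $p$
cosets of $P_{s+1}$ in $D$. If $s\in S_p(B)$, the same holds with $a$ and
$b$ exchanged.
\end{theorem}

\begin{proof}
\emph{Step 1: each coset has one of two types.}
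Let $v$ be the $p$-adic valuation on $\Z_{p^n}$, with $v(0)=n$. Let
$g=a+b$ and $g'=a'+b'$ be the decompositions of two distinct elements with
$g_R=g'_R$. We claim that
\[
 v(a_P-a'_P)\ne v(b_P-b'_P).
\]
Otherwise $u(a_P-a'_P)+(b_P-b'_P)=0$ for some integer $u$ prime to $p$, and
we may take $u\equiv1\pmod{|R|}$. Then $ua+b=ua'+b'$, contrary to
\eqref{eq:dil}. It follows that $v(g_P-g'_P)$ is the smaller of these two
distinct valuations.

Thus $a(g)_P$ and $b(g)_P$ are constant modulo $p^s$ on $D$. Likewise, the
pair $(a(g)^{(s)},b(g)^{(s)})$ is constant on each of the $p$ cosets of
$P_{s+1}$ in $D$. The pairs for two different cosets differ in exactly one
coordinate. Any $p$ points of $\{0,\dots,p-1\}^2$ with this property fill a
row or a column. So $D$ has exactly one of the following types:
\begin{itemize}
\item \emph{type $(A,j)$}: $b(g)^{(s)}=j$ on $D$, and $a(g)^{(s)}$ takes
each value on one coset of $P_{s+1}$;
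\item \emph{type $(B,i)$}: $a(g)^{(s)}=i$ on $D$, and $b(g)^{(s)}$ takes
each value on one coset of $P_{s+1}$.
\end{itemize}
We must show that only types $(A,j)$ occur if $s\in S_p(A)$, and only types
$(B,i)$ if $s\in S_p(B)$. We use induction, assuming this at all levels
$t<s$.

\emph{Step 2: an identity in the group ring $\Z[R]$.}
Fix $g_0\in D$ and put
\begin{align*}
 A'&=\{a\in A: a^{(t)}=a(g_0)^{(t)}\text{ for all }t\in S_p(A),\ t<s\},\\
 B'&=\{b\in B: b^{(t)}=b(g_0)^{(t)}\text{ for all }t\in S_p(B),\ t<s\}.
\end{align*}
For $r\in R$ let $D_r=\{g:g_R=r,\ a(g)\in A',\ b(g)\in B'\}$. Start from
the coset $\{g:g_R=r\}$ of $P_0$ and impose the conditions for
$t=0,\dots,s-1$ in turn. By the induction hypothesis, the condition at
level $t$ selects exactly one coset of $P_{t+1}$ in the current coset of
$P_t$. So each $D_r$ is a single coset of $P_s$, and $D$ is one of them.

Let $U_j$ be the set of $r$ for which $D_r$ has type $(A,j)$, and $V_i$ the
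set of $r$ for which it has type $(B,i)$. These $2p$ sets partition $R$.
Identify a subset of $R$ with the sum of its elements $[r]$ in $\Z[R]$, and
put
\[
 \alpha_i=\sum_{a\in A',\ a^{(s)}=i}[a_R],\qquad
 \beta_j=\sum_{b\in B',\ b^{(s)}=j}[b_R].
\]
The coefficient of $[r]$ in $\alpha_i\beta_j$ counts the $g\in D_r$ with
$(a(g)^{(s)},b(g)^{(s)})=(i,j)$. Therefore
\begin{equation}\label{eq:prod}
 \alpha_i\beta_j=p^{n-s-1}(U_j+V_i).
\end{equation}

\emph{Step 3: one of $U=\sum_jU_j$ and $V=\sum_iV_i$ is empty.}
Insert \eqref{eq:prod} into
$(\alpha_i\beta_j)(\alpha_0\beta_0)=(\alpha_i\beta_0)(\alpha_0\beta_j)$ and
cancel the power of $p$ in $\Z[R]$. This gives $(U_j-U_0)(V_i-V_0)=0$.
Summing over $i$ and $j$, we get
\[
 (U-pU_0)(V-pV_0)=0 .
\]
So $UV=0$ in $\F_p[R]$. Summing coefficients shows that $p$ divides $|U|$
or $|V|$. If $p$ divides $|U|$, then $U^2=U(U+V)=|U|\,R=0$ in $\F_p[R]$.
Hence $\sum_{r\in U}[pr]=U^p=0$ in $\F_p[R]$. As $r\mapsto pr$ is
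injective on $R$, the set $U$ is empty. In the same way, $V$ is empty if
$p$ divides $|V|$.

\emph{Step 4: identifying the type.}
By symmetry, suppose $s\in S_p(A)$. The set $A'$ is cut out of $A$ by
conditions on $a_P$ modulo $p^s$. By (F1), the coefficient sum of
$\alpha_i$ therefore does not depend on $i$. If $U$ were empty,
\eqref{eq:prod} would show that the $p$ sets $V_i$ have equal size. They
would also partition $R$, contrary to $p\nmid|R|$. So $V$ is empty, and $D$
has type $(A,j)$ for some $j$.
\end{proof}

\section{Quasiperiodicity and shifts}

\begin{proof}[Proof of Theorem~\ref{thm:hajos}]
Write $G=\Z_{p^n}\times R$ with $p\nmid|R|$. The subgroup of order $p$ is
$P_{n-1}$, generated by $h=(p^{n-1},0)$. Name the factors so that
$n-1\in S_p(B)$. By Theorem~\ref{thm:split}, $a(g+h)_P=a(g)_P$ for all $g$,
and hence $b(g+h)_P=b(g)_P+p^{n-1}$. For $0\le j<p$ put
$B_{jh}=\{b\in B:b^{(n-1)}=j\}$. Then
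\[
 A+B_{jh}=\{g:b(g)^{(n-1)}=j\}=A+B_0+jh .\qedhere
\]
\end{proof}

For the factorization of $\Z_{900}$ in \cite{LS} and $p=3$, this is exactly
the partition listed there.

Suppose $A\oplus B=G$, $B'\subseteq B$ and $A+B'+t=A+B'$. Replacing $B'$ by
$B'+t$ gives another factorization. We call this operation, applied to
either factor, a \emph{shift}. The inverse of a shift is a shift.

Identify $\Z_m$ with $\prod_{p\mid m}\Z_{p^{n_p}}$ by reduction, where
$n_p=v_p(m)$. Given sets $S_p\subseteq\{0,\dots,n_p-1\}$, let $A^\flat$
consist of the elements whose $p$-digits vanish outside $S_p$ for all $p$.
Let $B^\flat$ consist of those whose $p$-digits vanish on $S_p$ for all
$p$. We call $A^\flat\oplus B^\flat=\Z_m$ a \emph{standard factorization}.

\begin{theorem}\label{thm:shift}
Every factorization of $\Z_m$ is obtained from a standard factorization by
finitely many shifts.
\end{theorem}

\begin{proof}
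Take $S_p=S_p(A)$. A shift leaves one factor unchanged, so by
\eqref{eq:levels} it preserves these sets. Suppose some $b\in B$ has a
nonzero $p$-digit $j$ at a position $s\in S_p$. Let
$B'=\{b'\in B:b'\equiv b\pmod{p^{s+1}}\}$. By Theorem~\ref{thm:split},
$A+B'$ is a union of cosets of $P_s$. So we may shift $B'$ by
$(-jp^s,0)\in P_s$. This sets the digit in question to zero throughout $B'$
and changes no other digit. After finitely many such shifts
$B\subseteq B^\flat$, and equality holds by \eqref{eq:levels}. Treat $A$ in
the same way, and then reverse the sequence of shifts.
\end{proof}

\section{Slices}

Let $S\subseteq\{0,\dots,n-1\}$. An \emph{$S$-section} of $\Z_{p^n}$ is a
set
\[
 \{x: x^{(s)}=f_s(x\bmod p^s)\text{ for all }s\in S\},
\]
where the $f_s:\Z_{p^s}\to\{0,\dots,p-1\}$ are arbitrary functions. The
section is \emph{constant} if all the $f_s$ are constant. The $p^{|S|}$
constant sections partition $\Z_{p^n}$.

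Let $G=C\times K$, where $C=\prod_{p\in\Pi}\Z_{p^{n_p}}$ is cyclic and
$\gcd(|C|,|K|)=1$. For a tile $A$ of $G$, an \emph{$A$-section} is a
product $W=\prod_{p\in\Pi}W_p$ in which $W_p$ is an $S_p(A)$-section. The
corresponding \emph{slice} of $A$ is the multiset
\[
 A[W]=\{a_K: (a_C,a_K)\in A,\ a_C\in W\}
\]
in $K$.

\begin{lemma}\label{lem:slice}
Let $A\oplus B=C\times K$, let $W$ be an $A$-section, and let $W'$ be a
$B$-section. Then $A[W]$ and $B[W']$ have no repeated elements, and
$A[W]\oplus B[W']=K$. If $K$ has a nontrivial cyclic Sylow $q$-subgroup,
then $S_q(A[W])=S_q(A)$ and $S_q(B[W'])=S_q(B)$.
\end{lemma}

\begin{proof}
The last assertion allows us to remove the primes of $\Pi$ one at a time.
So let $C=\Z_{p^n}$.

Fix $r\in K$, and impose on $g\in C\times\{r\}$ the conditions
$a(g)_P\in W$ and $b(g)_P\in W'$, level by level. On a coset of $P_s$, both
$a(g)_P$ and $b(g)_P$ are constant modulo $p^s$. So on that coset the
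condition at level $s$ prescribes one value of $a(g)^{(s)}$ if
$s\in S_p(A)$, and one value of $b(g)^{(s)}$ otherwise. By
Theorem~\ref{thm:split}, it selects exactly one coset of $P_{s+1}$. Hence
exactly one $g$ satisfies all the conditions. This says that each $r\in K$
has exactly one representation in $A[W]+B[W']$, counted with multiplicity.
The first assertion follows.

By \eqref{eq:levels}, all slices of $A$ now have the same set $S_q$, say
$S$, and all slices of $B$ have the complementary set $S^c$. The projection
of $A$ to $K$, as a multiset, is the sum of its slices by constant
sections. So $S\subseteq S_q(A)$, and similarly $S^c\subseteq S_q(B)$. By
\eqref{eq:levels}, both inclusions are equalities.
\end{proof}

\section{Tijdeman's conjecture}

Let $A\oplus B=\Z_m$ with $m>1$. For each prime $p\mid m$ put
\[
 X_p=\{0,\dots,p-1\}^{S_p(A)},\qquad Y_p=\{0,\dots,p-1\}^{S_p(B)},
\]
and let $X=\prod_pX_p$ and $Y=\prod_pY_p$. Apply Lemma~\ref{lem:slice} with
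$K=\{0\}$ and constant sections. It shows that for each $x\in X$ there is
exactly one $\ba(x)\in A$ whose $p$-digits at the positions $S_p(A)$ are
given by $x_p$, for every $p$. Thus $\ba:X\to A$ is a bijection. Define the
bijection $\bb:Y\to B$ in the same way.

\begin{lemma}\label{lem:excl}
Let $Q$ be a nonempty set of primes dividing $m$. Suppose that $x,x'\in X$
agree outside $Q$ and that $y,y'\in Y$ agree outside $Q$. Then for some
$p\in Q$ we have $\ba(x)\equiv\ba(x')\pmod p$ or
$\bb(y)\equiv\bb(y')\pmod p$.
\end{lemma}

\begin{proof}
Let $K=\prod_{p\in Q}\Z_{p^{n_p}}$. At the other primes, take the constant
sections given by $x$ and by $y$. Lemma~\ref{lem:slice} gives a
factorization $A'\oplus B'=K$. Here $A'$ contains the projections $a,a'$ of
$\ba(x),\ba(x')$, and $B'$ contains the projections $b,b'$ of
$\bb(y),\bb(y')$. If the conclusion fails, both $a-a'$ and $b-b'$ generate
the nontrivial cyclic group $K$. Then $ua+b=ua'+b'$ for some $u$ coprime to
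$|K|$, contrary to \eqref{eq:dil}.
\end{proof}

The primes dividing $m$ are of two \emph{kinds}. Call $p$ an
\emph{$A$-prime} if $0\in S_p(A)$, and a \emph{$B$-prime} otherwise. For an
$A$-prime $p$, the residue of $\ba(x)$ modulo $p$ is the digit of $x_p$ at
position $0$, which we call its \emph{initial digit}. The same holds for
$\bb(y)$ and $y_p$ at a $B$-prime. The remaining residues are recorded by
the functions
\[
 F_p(y)=\bb(y)\bmod p\quad(p\text{ an $A$-prime}),\qquad
 F_p(x)=\ba(x)\bmod p\quad(p\text{ a $B$-prime}).
\]
Form a directed graph on the primes dividing $m$, with loops allowed. Draw
$q\to p$ if $F_p$ takes different values at two points that differ only in
coordinate $q$. Since its domain is a product, $F_p$ is a function of the
coordinates indexed by the in-neighbours of $p$. Call a directed cycle
\emph{chordless} if each of its vertices has exactly one in-neighbour on
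the cycle. A loop is a chordless cycle of length one.

\begin{lemma}\label{lem:cycle}
Every chordless cycle has two distinct vertices of the same kind with a
common in-neighbour outside the cycle.
\end{lemma}

\begin{proof}
Suppose that the cycle with vertex set $Q$ is a counterexample. Write $p^-$
for the predecessor of $p\in Q$ on the cycle. We construct $x,x'\in X$ that
agree outside $Q$ and satisfy
\begin{equation}\label{eq:differ}
 \ba(x)\not\equiv\ba(x')\pmod p\qquad\text{for all }p\in Q.
\end{equation}

The $B$-primes in $Q$ have pairwise disjoint sets of in-neighbours outside
$Q$. We can therefore fix the coordinates $x_q=x'_q$ for $q\notin Q$ so
that, for every $B$-prime $p\in Q$ simultaneously, $F_p$ becomes a
nonconstant function of $x_{p^-}$ alone. For each $q\in Q$ it remains to
choose $x_q,x'_q\in X_q$ so that
\begin{enumerate}
\item[(i)] if $q$ is an $A$-prime, their initial digits differ;
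\item[(ii)] if $q=p^-$ for a $B$-prime $p$, they give different values of
$F_p$.
\end{enumerate}
Either requirement alone can be met. If both apply, take two points
satisfying (ii). If these have the same initial digit, take a third point
with another initial digit. Its value under $F_p$ differs from that of at
least one of the first two points, and this pair satisfies (i) and (ii).
This proves \eqref{eq:differ}.

Exchanging the roles of $A$ and $B$ gives $y,y'\in Y$ that agree outside
$Q$, with $\bb(y)\not\equiv\bb(y')\pmod p$ for all $p\in Q$. This
contradicts Lemma~\ref{lem:excl}.
\end{proof}

In particular, the graph has no loops. So every cycle of length two is
chordless, and
\begin{equation}\label{eq:two}
 \text{if $p\to q$ and $q\to p$, then $p$ and $q$ are of the same kind.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{Necessity.} Let $A\oplus B=\Z_m$ have full rank. By symmetry it is
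enough to find three distinct primes dividing $|A|$. By \eqref{eq:levels},
every $A$-prime divides $|A|$. So does every in-neighbour $q$ of a
$B$-prime, since $X_q$ must then have more than one element.

Both factors contain $0$ and neither lies in $p\Z_m$, so every $F_p$ is
nonconstant. Hence every vertex has an in-neighbour, and the graph has a
directed cycle. A shortest one is chordless. By Lemma~\ref{lem:cycle} it
has vertices $p\ne q$ of the same kind with a common in-neighbour $r$
outside the cycle. There are three cases.
\begin{itemize}
\item If $p,q$ are $B$-primes, then $p^-,q^-,r$ are distinct primes
dividing $|A|$.
\item If $p,q,r$ are $A$-primes, they all divide $|A|$.
\item If $p,q$ are $A$-primes and $r$ is a $B$-prime, choose an
in-neighbour $r'$ of $r$. By \eqref{eq:two}, $r'\notin\{p,q\}$. So $p,q,r'$
are distinct primes dividing $|A|$.
\end{itemize}

\emph{Sufficiency.} Choose distinct primes $p_1,p_2,p_3$ dividing $k$ and
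distinct primes $q_1,q_2,q_3$ dividing $l$. Number them so that a prime
occurring in both lists has the same index in both. The sets $\{p_i,q_i\}$
are then pairwise disjoint. Extend them to a partition of the primes
dividing $kl$ into three classes. This gives $k=k_1k_2k_3$ and
$l=l_1l_2l_3$, with all $k_i,l_i>1$ and the numbers $m_i=k_il_i$ pairwise
coprime.

In $\Z_{kl}=\prod_i\Z_{m_i}$ take the factorization
\[
 A=\prod_i\{0,\dots,k_i-1\},\qquad L=\prod_ik_i\Z_{m_i}.
\]
With indices modulo $3$, let
\[
 L_i=\{t\in L: t_{i+1}=0,\ t_{i+2}=k_{i+2}\}.
\]
These sets do not contain $0$. They are pairwise disjoint, since $L_i$ and
$L_{i+1}$ differ in coordinate $i+2$. The set $A+L_i$ is invariant under
the $i$-th unit vector $e_i$. Shifting each $L_i$ by $e_i$ therefore turns
$L$ into a complement $B$ of $A$ with $0\in B$. The set $A$ contains the
generator $(1,1,1)$. For each $i$, some element of $B$ has $i$-th
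coordinate $1$. So $B$ lies in no subgroup of prime index, and the
factorization has full rank.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tij}]
(a) If $m=kl$, then $\omega(k)+\omega(l)\le\sum_p\min\{v_p(m),2\}$.
Conversely, suppose this sum is at least $6$. Let each repeated prime of
$m$ divide both $k$ and $l$, and share the other primes between $k$ and $l$
as evenly as possible. Then $\omega(k),\omega(l)\ge3$. Now apply
Theorem~\ref{thm:rank}. The least failing moduli with at least three,
exactly two, exactly one and no repeated primes are $900$, $1260$, $4620$
and $30030$.

(b) Let $\omega(k)\le2$, and let $A\oplus T=\Z$ satisfy the hypotheses of
the conjecture with $|A|=k$. The set $T$ has a period $m$, and reduction
gives $\bar A\oplus B=\Z_m$ with $|\bar A|=k$. The set $\bar A$ generates
$\Z_m$. By Theorem~\ref{thm:rank}, $B\subseteq p\Z_m$ for some prime
$p\mid m$, so $T\subseteq p\Z$. Also $0\notin S_p(B)$, so $p\mid k$ by
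\eqref{eq:levels}.

If $\omega(k)\ge3$, take the factorization constructed above with $l=k$.
Lift $A$ to a set of integers containing $0$ and $1$, and let $T$ be the
full preimage of $B$. Then $A\oplus T=\Z$ and $\gcd A=\gcd T=1$.
\end{proof}

\section{Universal spectra}

Identify $y\in\Z_{p^n}$ with the character $x\mapsto\exp(2\pi i\,xy/p^n)$.
For $T\subseteq\{0,\dots,n-1\}$ put, as in \cite{La},
\[
 \Gamma_p(T)=\Bigl\{\sum_{s\in T}c_sp^{n-1-s}:0\le c_s<p\Bigr\}.
\]
The difference of two distinct elements of $\Gamma_p(T)$ is $u\psi_s$,
where $p\nmid u$ and $s\in T$ is the largest index at which their
coefficients differ.

Let $G=C\times K$ be as in Section~4, and let $A$ be a tile of $G$. For
$p\in\Pi$ let $T_p=\{0,\dots,n_p-1\}\setminus S_p(A)$, and put
$\Gamma_C=\prod_{p\in\Pi}\Gamma_p(T_p)$. Let $\cD(A)$ be the family of
subsets of $K$ that are complements of all slices of $A$ at once. By
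Lemma~\ref{lem:slice}, it contains every slice of every complement of $A$.
So it is nonempty, and its members have a common size $d$.

\begin{theorem}\label{thm:crit}
\begin{enumerate}
\item[(a)] For $\Delta\subseteq\widehat K$, the set $\Gamma_C\times\Delta$
is a universal spectrum of $A$ if and only if $\Delta$ is a spectrum of
every member of $\cD(A)$.
\item[(b)] The tile $A$ has a universal spectrum if and only if the members
of $\cD(A)$ have a common spectrum.
\item[(c)] Suppose $|\Delta|=d$ and, for each $\chi\in\Delta-\Delta$, at
least one slice has $\chi(A[W])\ne0$. Then $\Gamma_C\times\Delta$ is a
universal spectrum of $A$.
\end{enumerate}
\end{theorem}

For $C=\{0\}$, part (c) is the criterion \eqref{eq:LS}. For $K=\{0\}$, its
hypothesis always holds with $\Delta=\{0\}$. The proof needs one more
lemma.

\begin{lemma}\label{lem:lift}
Let $A\oplus B=C\times K$. If $\Delta$ is a spectrum of every slice of $B$,
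then $\Gamma_C\times\Delta$ is a spectrum of $B$.
\end{lemma}

\begin{proof}
Write $C=\Z_{p^n}\times C'$. Slicing $B$ at $p$ alone gives tiles of
$C'\times K$ with the same sets $S_q$, by Lemma~\ref{lem:slice}. Their
slices are slices of $B$. By induction on $|\Pi|$, they all have the
spectrum $\Gamma_{C'}\times\Delta$. So it is enough to treat $C=\Z_{p^n}$.

Put $T=T_p=S_p(B)$. The constant $T$-sections partition $C$, so
$|B|=p^{|T|}|\Delta|=|\Gamma_C\times\Delta|$. Let $(y,\chi)$ be the
difference of two distinct elements of $\Gamma_C\times\Delta$. The number
$\chi(B[W])$ does not depend on the $T$-section $W$: it is $0$ if
$\chi\ne0$, and $|\Delta|$ if $\chi=0$. If $y=0$, then $\chi\ne0$, and
summing over the constant sections gives $(y,\chi)(B)=0$.

Otherwise $y=u\psi_s$ with $s\in T$ and $p\nmid u$. For $0\le w<p^s$ and
$0\le j<p$ put
\[
 \mu(w,j)=\sum_{\substack{b\in B\\ b_C\equiv w+jp^s\ (\mathrm{mod}\ p^{s+1})}}
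 \chi(b_K).
\]
Fix $w$. For a digit $j$ and a family of digits $c=(c_t)_{t\in T,\,t>s}$,
define a $T$-section $W_{j,c}$ by
\[
 f_t=w^{(t)}\ \ (t<s),\qquad
 f_s(w')=\begin{cases}j&w'=w,\\0&w'\ne w,\end{cases}\qquad
 f_t=c_t\ \ (t>s).
\]
For fixed $j$ these sections are disjoint. Their union is the disjoint
union of the class $w+jp^s$ modulo $p^{s+1}$ and a set that does not depend
on $j$. Since $\sum_c\chi(B[W_{j,c}])$ does not depend on $j$, neither does
$\mu(w,j)$. Therefore
\[
 (y,\chi)(B)=\sum_w e^{2\pi i\,uw/p^{s+1}}
 \sum_{j=0}^{p-1}\mu(w,j)\,e^{2\pi i\,uj/p}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Lemma~\ref{lem:lift} gives the ``if'' parts of (a) and (b). Part (c)
follows: if $D\in\cD(A)$ and $\chi\ne0$, then $\chi(A[W])\chi(D)=0$ for
every $W$, so $\Delta$ is a spectrum of $D$.

For the converses, let $W_0$ be the $A$-section in which all $f_s$ are
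zero. Then $|W_0|=|\Gamma_C|$. For each $z\in C$ the set $z-W_0$ is also an
$A$-section. Indeed, in each component, once $x$ is fixed modulo $p^s$,
exactly one value of $x^{(s)}$ makes $(z-x)^{(s)}$ zero. For $D\in\cD(A)$,
the representations of $(z,r)$ in $A+(W_0\times D)$ correspond bijectively
to those of $r$ in $A[z-W_0]+D$. Hence
\begin{equation}\label{eq:compl}
 A\oplus(W_0\times D)=G\qquad\text{for all }D\in\cD(A).
\end{equation}
If $\Gamma_C\times\Delta$ is a spectrum of $W_0\times D$, then
$|\Delta|=|D|$, and the differences $(0,\delta-\delta')$ show that $\Delta$
is a spectrum of $D$. This completes (a).

Now let $\Lambda$ be any universal spectrum of $A$. By \eqref{eq:compl},
$|\Lambda|=|\Gamma_C|\,d$. Put $\Theta=\prod_p\Gamma_p(S_p(A))$, so that
$\Gamma_C\oplus\Theta=\widehat C$. The $p$-component of $W_0$ has
generating polynomial $\prod_{s\in T_p}\Phi_{p^{s+1}}$. The $p$-component
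of an element of $\Theta-\Theta$ is trivial or has order $p^{s+1}$ with
$s\notin T_p$. Hence $\theta(W_0)\ne0$ for all $\theta\in\Theta-\Theta$.

By the pigeonhole principle, for some $\gamma\in\Gamma_C$ the set
$(\gamma+\Theta)\times\widehat K$ contains $d$ distinct elements
$(\gamma+\theta_i,\delta_i)$ of $\Lambda$. For $i\ne j$ and every
$D\in\cD(A)$, \eqref{eq:compl} gives
\[
 (\theta_i-\theta_j)(W_0)\cdot(\delta_i-\delta_j)(D)=0 .
\]
So $(\delta_i-\delta_j)(D)=0$. Thus the $\delta_i$ are distinct and form a
spectrum of every $D\in\cD(A)$. This completes (b).
\end{proof}

\begin{remark}
A universal spectrum need not satisfy \eqref{eq:LS}, even in dimension one;
compare \cite[\S3, Remark (2)]{LS}. The set $A=\{0,2,3,4,6\}$ tiles
$\Z_{30}$ with complement $5\Z_{30}$, and has generating polynomial
$\Phi_5\Phi_6$. By Theorem~\ref{thm:crit}, the characters of order dividing
$6$ form a universal spectrum of $A$. But those of order $6$ vanish on $A$.
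\end{remark}

\begin{lemma}\label{lem:plane}
For every tile $A$ of $\Z_{p^n}\times\Z_p$, some set $\Gamma$ satisfies
\eqref{eq:LS}.
\end{lemma}

\begin{proof}
For $0\le s<n$ and $z\in\Z_p$ put
$\chi_{s,z}(x,x')=\exp\bigl(2\pi i(x/p^{s+1}+zx'/p)\bigr)$. Every character
whose first component has order $p^{s+1}$ is $u\chi_{s,z}$ for some $z$ and
some $u$ prime to $p$. Let $|A|=p^\nu$, let $I=\{s:\chi_{s,0}(A)=0\}$, and
let $T=\{0,\dots,n-1\}\setminus I$. Applying (F2) to $A$ and to a
complement gives $|I|\le\nu$ and $|T|\le n+1-\nu$. If $|T|=n+1-\nu$, take
$\Gamma=\Gamma_p(T)\times\{0\}$. Otherwise $|I|=\nu$, and we need
$|\Gamma|=p^{|T|+1}$.

Call $t\in I$ \emph{full} if $\chi_{t,z}(A)=0$ for all $z$. By Fourier
inversion in $z$, the character $\psi_t$ then vanishes on each fibre
$A_{x'}=\{x:(x,x')\in A\}$. If all elements of $I$ are full, (F2) shows
that each fibre has size divisible by $p^\nu$. So only one fibre is
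nonempty, and $\Gamma=\Gamma_p(T)\times\Z_p$ satisfies \eqref{eq:LS}.

Otherwise let $s_0$ be the largest element of $I$ that is not full, and
choose $z_0$ with $\chi_{s_0,z_0}(A)\ne0$. We claim that
$\chi_{s,z}(A)\ne0$ for all $z$ whenever $s\in T$ and $s>s_0$. Let $h$ be
the number of elements of $I$ above $s$; they are all full. By (F1) and
(F2), each residue class modulo $p^{s+1}$ meets each fibre in a multiple of
$p^h$ points. Consider the image multiset of $A$ under
\[
 (x,x')\longmapsto x+p^szx'\in\Z_{p^{s+1}}.
\]
Its multiplicities are divisible by $p^h$. Dividing them by $p^h$ gives a
multiset $E$ of size $p^{\nu-h}$. We have $\psi_t(E)=0$ for the $\nu-h$
elements $t<s$ of $I$. By (F2), $\psi_s(E)\ne0$, which proves the claim.

Now take
\[
 \Gamma=\{(\gamma+cp^{n-1-s_0},\,cz_0):\gamma\in\Gamma_p(T),\ 0\le c<p\}.
\]
A nonzero difference of two elements is a multiple, by an integer prime to
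$p$, of one of the following: $\chi_{s,z}$ with $s\in T$ and $s>s_0$;
$\chi_{s_0,z_0}$; or $\chi_{s,0}$ with $s\in T$ and $s<s_0$. None of these
vanishes on $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:usc}]
(a) Let $A$ be a tile of $C\times K$. A universal spectrum of any one slice
of $A$ is a common spectrum of $\cD(A)$, so Theorem~\ref{thm:crit}(b) gives
the ``if'' part. Conversely, let $A_0$ be a tile of $K$. All slices of
$C\times A_0$ equal $A_0$, so $\cD(C\times A_0)$ is the family of all
complements of $A_0$. Apply Theorem~\ref{thm:crit}(b) again.

(b) If $\gcd(N_1,N_2)=p$, the group is isomorphic to $C\times K$ with
$K=\Z_{p^n}\times\Z_p$ and $C$ cyclic of order prime to $p$. By
Lemma~\ref{lem:plane} and part (a), every tile has a universal spectrum.
Finally, if $A\oplus B=G$, a universal spectrum of $B$ is a spectrum
of $A$.
\end{proof}

\end{document}
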